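\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\mx}[1]{\mathbf{#1}}
\newcommand{\DD}{\mathcal D_{t,n,t}}
\newcommand{\LL}{\Lambda_{t,n,t}}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{cons}{Construction}
\newtheorem{eg}{Example}

\title{On the range of optimality of circular weakly balanced repeated-measurements designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study circular weakly balanced designs (CWBDs) for $t$ treatments, $t$ periods and $n\ge t$ subjects. Every uniform CWBD is shown to be universally optimal among all circular designs. In the model without period effects, a CWBD which is uniform on subjects is always universally optimal among designs in which no treatment precedes itself. When $n$ is an odd multiple of $(t-1)/2$, it is universally optimal among all designs if and only if $n\ge t(t-1)/2$. These results strengthen the main theorem of \citet{BCFKM}.

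\medskip\noindent
\emph{MSC:} Primary 62K05; secondary 62K10.\\
\emph{Keywords:} circular weakly balanced design, Hamiltonian decomposition, repeated-measurements design, self-neighbours, universal optimality.
\end{abstract}

\section{Introduction}

The optimality of a repeated-measurements design can depend on whether its competitors may give a subject the same treatment in consecutive periods. We examine this dependence for circular designs with $t$ treatments, $t$ periods and $n$ subjects.

For circular balanced designs the matter is settled. \citet{Magda} established their universal optimality within restricted classes, \citet{Kunert} removed the restriction, and \citet{Druilhet} treated longer sequences in the interference model. However, balance requires $t-1$ to divide $n$.

For other values of $n$, \citet{FM12} introduced circular weakly balanced designs (CWBDs). In the model without period effects, they proved that a CWBD which is uniform on subjects is universally optimal if $n\le t-1$. For larger $n$, their competitors are equireplicated and have no self-neighbours. \citet[Theorem~5]{BCFKM} removed equal replication, and included period effects for uniform CWBDs. They assumed that $t\ge5$, that $n$ is an odd multiple of $(t-1)/2$ and that $n\ge t(t-1)/2$, and they still excluded self-neighbours. We know of no later improvement of this theorem. Our references to that paper use the numbering of its arXiv version of October 2014.

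Excluding self-neighbours is a real restriction in related problems; see \citet{BD} and \citet{KZZ} for total effects. For direct effects in non-circular designs, \citet{HY} proved that balanced uniform designs are optimal among all designs when $n\le t(t-1)/2$. The approximate theory of \citet{Kushner}, developed for circular designs by \citet{ZAL}, allows all treatment sequences. It does not decide our question, because the loss of information in a CWBD is caused by integrality.

In this paper we prove three things about CWBDs with $n\ge t$ which are uniform on subjects. First, if self-neighbours are excluded then no further condition on $t$ or $n$ is needed (Theorem~\ref{thm:lambda}). Secondly, if $n\ge t(t-1)/2$ then self-neighbours need not be excluded. In particular, every uniform CWBD is universally optimal among all designs under the full model (Theorem~\ref{thm:all}). Thirdly, the two extensions cannot be combined. For every smaller $n$ which is an odd multiple of $(t-1)/2$, we construct a design with self-neighbours whose information matrix has larger trace (Theorem~\ref{thm:sharp}). For large $t$, even A- and D-optimality fail over most of this range (Theorem~\ref{thm:AD}).

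\section{Models and designs}

Throughout, $t\ge3$. A design $d$ in $\DD$ is a $t\times n$ array whose entries come from a set of $t$ treatments. Rows are periods and columns are subjects. Each column is read as a cycle, so that the carry-over effect in the first period is that of the treatment in the last. The full model is
\begin{equation}\label{full}
\mx y=\mx P\boldsymbol\alpha+\mx U\boldsymbol\beta+\mx T_d\boldsymbol\tau+\mx F_d\boldsymbol\rho+\boldsymbol\varepsilon ,
\end{equation}
where $\mx P$, $\mx U$, $\mx T_d$ and $\mx F_d$ are the incidence matrices of periods, subjects, direct effects and carry-over effects. The errors are uncorrelated, with mean zero and equal variance. Omitting the period effects gives the interference model
\begin{equation}\label{block}
\mx y=\mx U\boldsymbol\beta+\mx T_d\boldsymbol\tau+\mx F_d\boldsymbol\rho+\boldsymbol\varepsilon .
\end{equation}

We usually suppress the subscript $d$. Let $\mx N=\mx T'\mx U=\mx F'\mx U=(n_{iu})$ and $\mx S=\mx T'\mx F=(s_{ij})$. Thus subject $u$ receives treatment $i$ in $n_{iu}$ periods, and $i$ is preceded by $j$ on $s_{ij}$ occasions. Row $i$ and column $i$ of $\mx S$ both sum to the replication $r_i$. The designs with all $s_{ii}=0$ form the class $\LL$. Put
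\[
m=t-1,\qquad \lambda=\lceil n/m\rceil,\qquad k=n-(\lambda-1)m,\qquad \theta=k/m .
\]
We write $\mx I$ and $\mx J$ for the identity and all-ones matrices of order $t$. A matrix is \emph{completely symmetric} if it is a linear combination of these two. A design is called
\begin{itemize}
\item[(i)] \emph{uniform on subjects} if all $n_{iu}=1$;
\item[(ii)] \emph{uniform} if, in addition, every treatment occurs $n/t$ times in every period;
\item[(iii)] \emph{circular weakly balanced} (a CWBD) if it lies in $\LL$, all $r_i=n$, $s_{ij}\in\{\lambda-1,\lambda\}$ for $i\ne j$, and $\mx S\mx S'$ is completely symmetric;
\item[(iv)] \emph{circular balanced} (a CBD) if it is a CWBD with $k=m$, so that $\mx S=\lambda(\mx J-\mx I)$.
\end{itemize}

\section{Existence conditions}

We need the following known facts. Part (a) is due to \citet{FM12}. Parts (b) and (c) are contained in Lemma~1 and Theorem~2 of \citet{BCFKM}.

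\begin{pr}\label{pr:known}
Suppose that $n\ge t$ and that $d\in\DD$ is a CWBD but not a CBD.
\begin{itemize}
\item[(a)] The number $m$ divides $k(k-2\lambda+1)$.
\item[(b)] If $k<m/2$ then $\lambda\le k$. If $k>m/2$ then $\lambda\le t-k$.
\item[(c)] If $d$ is uniform then $k=m/2$.
\end{itemize}
\end{pr}

The equation $k=m/2$ says that $n$ is an odd multiple of $(t-1)/2$.

\begin{lm}\label{lm:exist}
Let $d$ be as in Proposition~\ref{pr:known}. If $k=m/2$ then $k$ is odd. If $n\ge tm/2$ then $k=m/2$. If $d$ is uniform then $n\ge tm/2$.
\end{lm}

\begin{proof}
The first statement follows from (a). If $k\neq m/2$ then (b) gives $\lambda\le t/2$, so $n<\lambda m\le tm/2$. If $d$ is uniform then $t$ and $k=m/2$ are coprime divisors of $n$.
\end{proof}

When $t>3$ and $t\equiv3\bmod4$, \citet{BCFKM} construct a uniform CWBD with $n=tm/2$ if $t$ is a prime power. If $t$ is prime, they also obtain CWBDs which are uniform on subjects for all odd multiples $n$ of $m/2$.

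\section{Optimality}

\subsection{Preliminaries}

Let $\omega^\perp(\mx M)$ be the orthogonal projector onto the orthocomplement of the column space of $\mx M$. Under model~(\ref{block}), the information matrix for direct effects is
\[
\mx C_d=\mx T'\omega^\perp((\mx U:\mx F))\mx T .
\]
It has zero row and column sums. A design is \emph{universally optimal} if it minimizes $\Phi(\mx C_d)$ for every convex, permutation-invariant $\Phi$ for which $\Phi(x\mx C)$ is non-increasing in $x\ge 0$. By Proposition~1 of \citet{Kiefer}, it is sufficient that $\mx C_d$ be completely symmetric and have maximal trace. Maximal trace is also necessary, because $-\tr$ is one of the criteria.

Under model~(\ref{full}), the information matrix is at most $\mx C_d$ in the Loewner ordering. It equals $\mx C_d$ when $d$ is uniform, because then $\mx T'\omega^\perp(\mx U)\mx P$ and $\mx F'\omega^\perp(\mx U)\mx P$ vanish.

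In both models, reversing the order of the periods interchanges the information matrices for direct and carry-over effects. Reversal replaces $\mx S$ by $\mx S'$, and preserves $\LL$ and both kinds of uniformity. It also preserves weak balance: in a CWBD, $\mx S$ acts on contrasts as a multiple of an orthogonal map, so $\mx S'\mx S=\mx S\mx S'$. Hence our proofs need only deal with direct effects.

Write $x_+=\max\{x,0\}$, and write $\|\cdot\|$ for the Frobenius norm. For treatment $i$, define
\[
a_i=\sum_u(n_{iu}-1)_+,\qquad q_i=|\{u:n_{iu}=0\}|,\qquad p_i=\sum_u\binom{n_{iu}}2,\qquad b_i=p_i-s_{ii},
\]
and $\delta_i=r_i-n=a_i-q_i$. A dot in place of a subscript denotes a sum. Then $a_\bullet=q_\bullet$ and $a_i\le p_i$, and $p_\bullet=0$ exactly when $d$ is uniform on subjects. A treatment given $x$ times to a subject precedes itself there at most $x-1$ times if $0<x<t$, and $t$ times if $x=t$. Therefore $b_i\ge0$.

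Let $\mx R=\mathrm{diag}(r_1,\dots,r_t)$, and put
\[
\mx K=\mx R-\tfrac1t\mx N\mx N',\qquad \mx E=(E_{ij})=\mx S+\tfrac1m(\mx R-\mx N\mx N').
\]
All rows and columns of $\mx E$ sum to zero, and $E_{ii}=s_{ii}-2p_i/m$. The next proposition expands the information matrix about the regression coefficient $-1/m$ of a CBD. Expansions of this kind go back to \citet{Kushner}, and inequality~(\ref{weights}) is a form of the bound used by \citet{Kunert}.

\begin{pr}\label{pr:identity}
Every $d\in\DD$ satisfies
\begin{equation}\label{Cformula}
\mx C_d=(1-m^{-2})\mx K+\tfrac1m(\mx E+\mx E')-\mx E\mx K^-\mx E'
\end{equation}
and $\tr\mx C_d=n(m-1/m)-\Delta_d$, where
\begin{equation}\label{Delta}
\Delta_d=\frac{2p_\bullet}{m^2}+\frac{2b_\bullet}{m}+\tr(\mx E\mx K^-\mx E')\ge0 .
\end{equation}
Moreover, if $w_j\ge0$ and $w_jr_j\le n$ for all $j$, then
\begin{equation}\label{weights}
n\tr(\mx E\mx K^-\mx E')\ge\sum_jw_j\sum_iE_{ij}^2 .
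\end{equation}
\end{pr}

\begin{proof}
We have $\mx T'\omega^\perp(\mx U)\mx T=\mx F'\omega^\perp(\mx U)\mx F=\mx K$ and $\mx T'\omega^\perp(\mx U)\mx F=\mx E-\mx K/m$. So the rows of $\mx E$ lie in the row space of $\mx K$, and
\[
\mx C_d=\mx K-(\mx E-\mx K/m)\mx K^-(\mx E-\mx K/m)' .
\]
This gives (\ref{Cformula}). Substituting $\tr\mx K=nm-2p_\bullet/t$ and $\tr\mx E=p_\bullet-b_\bullet-2p_\bullet/m$ gives (\ref{Delta}).

If $\mx e'$ is a row of $\mx E$, then every vector $\mx x$ satisfies
$\mx e'\mx K^-\mx e\ge2\mx x'\mx e-\mx x'\mx K\mx x\ge2\mx x'\mx e-\mx x'\mx R\mx x$.
Taking $x_j=w_je_j/n$ and summing over the rows gives (\ref{weights}).
\end{proof}

Put
\[
L=\frac{tm\,\theta(1-\theta)}{n}.
\]

\begin{lm}\label{lm:binary}
Let $d$ be uniform on subjects. Then $\Delta_d\ge L$, with equality if and only if $s_{ij}\in\{\lambda-1,\lambda\}$ for all $i\ne j$. Moreover, $\mx C_d=n\mx I-\mx S\mx S'/n$.
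\end{lm}

\begin{proof}
Here $\mx K=n(\mx I-\mx J/t)$ and $\mx E=\mx S-(n/m)(\mx J-\mx I)$. This gives the formula for $\mx C_d$, and $n\Delta_d=\|\mx E\|^2$. For $i\ne j$,
\[
E_{ij}^2-(1-2\theta)E_{ij}-\theta(1-\theta)=(s_{ij}-\lambda)(s_{ij}-\lambda+1)\ge0 .
\]
Now sum over $i\ne j$.
\end{proof}

Thus a CWBD which is uniform on subjects is universally optimal in a class under model~(\ref{block}) if and only if $\Delta_d\ge L$ throughout that class.

To deal with other designs, define, for $i\ne j$,
\[
X_{ij}=\sum_u(n_{iu}-1)_+\,n_{ju},\qquad Y_{ij}=\sum_{u:\,n_{iu}=0}n_{ju}.
\]
Then $(\mx N\mx N')_{ij}=r_j+X_{ij}-Y_{ij}$, so
\begin{equation}\label{lattice}
E_{ij}+\frac{\delta_j}m=\Bigl(s_{ij}-\frac nm\Bigr)+\frac{Y_{ij}-X_{ij}}m .
\end{equation}
Since each subject has $t$ periods,
\begin{equation}\label{XY}
\sum_{j\ne i}X_{ij}\le(m-1)a_i,\qquad \sum_{j\ne i}Y_{ij}=tq_i .
\end{equation}
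In both proofs below, the integrality of $s_{ij}$ gives a linear lower bound for each $w_jE_{ij}^2$. We choose its coefficients so that the sum can be evaluated from known row and column totals.

\subsection{Optimality results without self-neighbours}

For real $\xi$, put $g(\xi)=\min\{\xi(1-\theta),\theta(1-\xi)\}$. Let $w(\xi)=1$ if $\xi\le\theta$, and $w(\xi)=(1+\theta)/(1+\xi)$ otherwise.

\begin{lm}\label{lm:gap}
For each real $\xi$ there is a number $c(\xi)\ge-\theta$ with the following property. Let $h\ge0$, $\eta\ge0$ and $\bar h=\min\{h,1-\theta\}$. If $y+\xi\le\eta$ or $y+\xi\ge1-h-\eta$, then
\begin{equation}\label{gap}
w(\xi)y^2\ge\bigl(c(\xi)-\bar h\bigr)y+g(\xi)-\bar h\xi-\theta(h-\bar h)-\eta .
\end{equation}
\end{lm}

\begin{proof}
Put $v=y+\xi$, $\mu=1-\bar h$, $\nu=\mu-\theta$ and $\eta'=\eta+\theta(h-\bar h)$. Then $\theta\le\mu\le1$, and $\mu=\theta$ if $h>\bar h$. We first note that
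\begin{equation}\label{gap2}
v(x-v)\le\eta'\qquad\mbox{whenever } 0\le x\le\mu .
\end{equation}
Indeed, the left side is positive only if $0<v<x$. It is then at most $\mu\min\{v,\mu-v\}$, and by hypothesis $v\le\eta$ or $\mu-v\le h-\bar h+\eta$. Write $w=w(\xi)$ and $c=c(\xi)$.

If $0\le\xi\le\theta$, take $c=1-\theta-\xi$. Then (\ref{gap}) is (\ref{gap2}) with $x=\nu+\xi$.

If $\xi<0$, take $c=1-\theta$. Then (\ref{gap}) reads $y(\nu-y)\le\eta'+\nu|\xi|$, which is trivial unless $0<y<\nu$. In that case $y(\nu-y)=v(\nu-y)+|\xi|(\nu-y)$, and $v(\nu-y)\le\max\{0,v(\nu-v)\}\le\eta'$.

If $\theta<\xi\le1$, then $1/2\le w\le1$. Take $c=1-2w\xi$, which is at least $-\theta$. We claim that
\[
wv^2-\mu v+1-w\ge-\eta' .
\]
For $v\le1$ the left side equals $wv(v-\mu)+(1-w)(1-\mu v)$, and (\ref{gap2}) applies. For $v\ge1$ it is at least $(v-1)(wv+w-1)\ge0$. Substituting $v=y+\xi$ gives (\ref{gap}), because $\xi-1+w(1-\xi^2)=\theta(1-\xi)$.

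If $\xi>1$, take $c=0$. Then $g(\xi)\le0$. Also $wy^2+\bar hy+\bar h\xi\ge0$ for all $y$, since $\bar h\le1\le4w\xi$.
\end{proof}

\begin{pr}\label{pr:lambda}
If $n\ge t$ and $d\in\LL$ is not uniform on subjects, then $\Delta_d>L$.
\end{pr}

\begin{proof}
Put $\xi_j=\theta+\delta_j/m$, $w_j=w(\xi_j)$, $c_j=c(\xi_j)$ and $y_j=2p_j/m=-E_{jj}$. Since $n\ge m+k=m(1+\theta)$, we have $w_jr_j\le n$. Since $b_\bullet=p_\bullet$, Proposition~\ref{pr:identity} gives
\begin{equation}\label{start1}
n\Delta_d\ge2(1+\theta)\Bigl(1+\frac1m\Bigr)p_\bullet+\sum_jw_jy_j^2+\sum_{i\ne j}w_jE_{ij}^2 .
\end{equation}

Let $h_i=2a_i/m$ and $\bar h_i=\min\{h_i,1-\theta\}$. For $i\ne j$, let
\[
Z_{ij}=\sum_u(n_{iu}-1)_+(n_{ju}-2)_+,\qquad \eta_{ij}=(Y_{ij}+Z_{ij})/m .
\]
Then $X_{ij}\le2a_i+Z_{ij}$. By (\ref{lattice}), $E_{ij}+\xi_j+(X_{ij}-Y_{ij})/m$ is an integer. If that integer is at most $0$ then $E_{ij}+\xi_j\le\eta_{ij}$; otherwise $E_{ij}+\xi_j\ge1-h_i-\eta_{ij}$. So Lemma~\ref{lm:gap} applies to $w_jE_{ij}^2$. We sum the terms on the right of (\ref{gap}) over $i\ne j$.

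The off-diagonal entries in row $j$ of $\mx E$ sum to $y_j$, as do those in column $j$. Hence
\[
\sum_{i\ne j}(c_j-\bar h_i)E_{ij}=\sum_j(c_j-\bar h_j)y_j\ge-\frac{2\theta p_\bullet}m-\sum_j\bar h_jy_j .
\]
Since $\delta_\bullet=0$,
\[
\sum_{i\ne j}g(\xi_j)=nL-\sum_j\bigl(\theta(\delta_j)_++(1-\theta)(-\delta_j)_+\bigr)=nL-\sum_j(\delta_j)_+\ge nL-a_\bullet .
\]
Next, $\sum_{j\ne i}\xi_j=m\theta-\delta_i/m$ and $\delta_i/m=y_i/2-(p_i-a_i+q_i)/m$. Therefore
\[
\sum_{i\ne j}\bigl(\bar h_i\xi_j+\theta(h_i-\bar h_i)\bigr)=2\theta a_\bullet-\sum_i\frac{\bar h_i\delta_i}m\le2\theta a_\bullet+\frac{p_\bullet}m-\frac12\sum_i\bar h_iy_i .
\]
Finally, $\sum_i(n_{iu}-1)_+\le m$ for each $u$, and $\sum_u(n_{ju}-2)_+\le p_j-a_j$. With (\ref{XY}), this gives
\[
\sum_{i\ne j}\eta_{ij}\le\frac tma_\bullet+p_\bullet-a_\bullet=p_\bullet+\frac{a_\bullet}m .
\]

Insert these four bounds in (\ref{start1}) and use $a_\bullet\le p_\bullet$. The multiples of $p_\bullet$ cancel, leaving
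\[
n\Delta_d\ge nL+\sum_jy_j\bigl(w_jy_j-\tfrac12\bar h_j\bigr).
\]
Now $\delta_j/m\le y_j/2$, so $w_jy_j\ge y_j/(1+y_j/2)\ge\frac23\min\{1,y_j\}$. Also $\bar h_j\le\min\{1,y_j\}$. Thus each term of the sum is non-negative, and it is positive when $p_j>0$.
\end{proof}

Lemma~\ref{lm:binary} and Proposition~\ref{pr:lambda} give our first theorem.

\begin{thm}\label{thm:lambda}
Let $t\ge3$ and $n\ge t$. Under model~(\ref{block}), every CWBD in $\DD$ which is uniform on subjects is universally optimal over $\LL$, both for direct and for carry-over effects.
\end{thm}

The remaining range $n\le t-1$ is that of \citet{FM12}. There a CWBD which is uniform on subjects has $\tr\mx C_d=nt-t$. Any design that uses every treatment has $\tr\mx C_d\le nt-\sum_{i,j}s_{ij}^2/r_j\le nt-t$.

\subsection{Optimality results over all designs}

In view of Lemma~\ref{lm:exist}, we now take $m=2k$. For integers $c$ with $0\le c\le k-1$, put
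\[
A_c=\frac{c(c+1)}{m^2},\qquad B_c=\frac{m-2c-1}{m^2}.
\]

\begin{lm}\label{lm:half}
Let $e-\frac12$ be an integer, let $X$ and $Y$ be non-negative integers, and put $v=e+(Y-X)/m$. If $\frac12\le w\le1$ and $c,c'\in\{0,\dots,k-1\}$, then
\[
w\bigl(v^2-\tfrac14\bigr)\ge-A_c\bigl(\tfrac12-e\bigr)-B_cY-A_{c'}\bigl(\tfrac12+e\bigr)-B_{c'}X .
\]
\end{lm}

\begin{proof}
The statement is unchanged if we negate $e$ and interchange $(Y,c)$ with $(X,c')$. So assume that $e=-\frac12-\ell$ with $\ell\ge0$. Put $\mu=(A_{c'}-A_c)_+$. Since
\[
A_{c'}<\tfrac14<(m-c)(m-c-1)/m^2=A_c+mB_c,
\]
we have $\mu\le\min\{\frac14,mB_c\}$. The right side of the required inequality is at most $-A_c+\mu\ell-B_cY$. Let $W=Y-X-\ell m$. Then $v^2-\frac14=W(W-m)/m^2$ and $\ell\le(Y-W)/m$.

If $W\ge0$, then $\mu\ell-B_cY\le-B_cW$. The inequality $(W-c)(W-c-1)\ge0$ gives $v^2-\frac14\ge-A_c-B_cW$. This lower bound is not positive, so it also holds for $w(v^2-\frac14)$.

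If $W<0$, then $\mu\ell-B_cY\le|W|/(4m)$, whereas $w(v^2-\frac14)\ge|W|/(2m)$.
\end{proof}

\begin{pr}\label{pr:all}
Suppose that $m=2k\ge4$ and $n\ge tm/2$. If $d\in\DD$ is not uniform on subjects, then $\Delta_d>L$.
\end{pr}

\begin{proof}
Here $nL=tm/4$. Put $w_j=n/(n+a_j)$. Proposition~\ref{pr:identity} gives
\begin{equation}\label{start2}
n\Delta_d\ge\sum_j\Bigl(\frac tmp_j+tb_j+w_j\sum_iE_{ij}^2\Bigr).
\end{equation}

\emph{Step 1: reduction to small $p_j$.} We have $E_{jj}=(1-2/m)p_j-b_j$ and $1/w_j\le1+2p_j/(tm)$. Also $w_jE_{jj}^2\ge tE_{jj}-t^2/(4w_j)$. Hence the $j$th term of (\ref{start2}) is at least
\[
t\Bigl[\Bigl(1-\frac3{2m}\Bigr)p_j-\frac t4\Bigr].
\]
If $p_j\ge k+2$, this is at least $t(m/4+1-3/m)>nL$, and we are done. So assume that $a_j\le p_j\le k+1$ for all $j$. Then $w_j\ge\frac12$. Moreover, no subject receives only one treatment, so $s_{jj}\le a_j$.

\emph{Step 2: columns.} Put $\bar q_j=\min\{q_j,k\}$ and $x_j=(a_j-\bar q_j)/m$. For $i\ne j$, put $v_{ij}=E_{ij}+x_j$. Since the columns of $\mx E$ sum to zero and $E_{jj}\le a_j$,
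\begin{equation}\label{column}
\sum_iE_{ij}^2=\sum_{i\ne j}v_{ij}^2+E_{jj}^2+2x_jE_{jj}-mx_j^2\ge\sum_{i\ne j}v_{ij}^2+Q_j-\frac{\bar q_j^2}m ,
\end{equation}
where
\[
Q_j=\Bigl(E_{jj}+\frac{a_j}m\Bigr)^2-\frac{ta_j^2}{m^2}.
\]

\emph{Step 3: rows.} Let $\kappa_1=1-1/m^2$ and $\kappa_2=1-3/m+3/m^2$. We claim that, for each $i$,
\begin{equation}\label{row}
\sum_{j\ne i}w_j\bigl(v_{ij}^2-\tfrac14\bigr)\ge\frac{\bar q_i^2}m-\kappa_1q_i-\kappa_2a_i-\frac{2b_i}{m^2}+(q_i-\bar q_i)-\frac1m\sum_{j\ne i}(q_j-\bar q_j).
\end{equation}
Put $e_{ij}=s_{ij}-n/m$, which is half an odd integer. By (\ref{lattice}),
\begin{equation}\label{vij}
v_{ij}=e_{ij}+\frac{(Y_{ij}+q_j-\bar q_j)-X_{ij}}m,\qquad\mbox{and}\qquad\sum_{j\ne i}e_{ij}=a_i-q_i-s_{ii}.
\end{equation}

First suppose that $q=q_i<k$. Apply Lemma~\ref{lm:half} with $c=q$ and $c'=\min\{a_i,1\}$, and sum over $j\ne i$. Since $0\le a_i-s_{ii}\le b_i$,
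\[
\sum_{j\ne i}\bigl(\tfrac12-e_{ij}\bigr)\le k+q,\qquad \sum_{j\ne i}\bigl(\tfrac12+e_{ij}\bigr)\le k+b_i .
\]
Using (\ref{XY}) and $B_q\le1/m$, we see that the left side of (\ref{row}) is at least
\[
-\bigl[A_q(k+q)+B_qtq\bigr]-\bigl[A_{c'}(k+b_i)+B_{c'}(m-1)a_i\bigr]-\frac1m\sum_{j\ne i}(q_j-\bar q_j).
\]
For the first bracket,
\[
A_q(k+q)+B_qtq+\frac{q^2}m=\kappa_1q+\frac{q(q-1)(q-k)}{m^2}\le\kappa_1q .
\]
The second bracket vanishes if $a_i=0$. Otherwise it equals
\[
\frac{m+2b_i+(m-3)(m-1)a_i}{m^2}\le\kappa_2a_i+\frac{2b_i}{m^2}.
\]
This proves (\ref{row}) when $q_i<k$.

Now suppose that $q_i\ge k$. Each $v=v_{ij}$ is an integer multiple of $1/m$, so $v^2\ge v/m$. It follows that
\[
w_j\bigl(v^2-\tfrac14\bigr)\ge\frac vm-\frac14 .
\]
Indeed, if $v\le m/4$ then the right side is not positive, while if $v>m/4\ge1$ then the left side is at least $v^2/2-1/8$. By (\ref{XY}) and (\ref{vij}), $\sum_{j\ne i}v_{ij}\ge q_i/m-a_i$. So the left side of (\ref{row}) is at least
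\[
-\frac m4+\frac{q_i}{m^2}-\frac{a_i}m=\frac{k^2}m-\kappa_1q_i+(q_i-k)-\frac{a_i}m .
\]
As $1/m\le\kappa_2$, the claim follows.

\emph{Step 4: summation.} When (\ref{row}) is summed over $i$, its last two terms cancel. Combine the result with (\ref{start2}) and (\ref{column}), using $w_j\le1$, $q_\bullet=a_\bullet$ and $p_j\ge a_j$. We obtain $n\Delta_d-nL\ge\sum_jG_j$, where
\[
G_j=\Bigl(t-\frac2{m^2}\Bigr)b_j+w_j\Bigl(\frac m4+Q_j\Bigr)-\frac m4-\kappa a_j
\]
and $\kappa=\kappa_1+\kappa_2-t/m=1-4/m+2/m^2$. If $a_j=0$ then $G_j=0$. It remains to show that $G_j>0$ when $a=a_j\ge1$. We have
\[
E_{jj}+\frac am=\Bigl(1-\frac1m\Bigr)a-(a-s_{jj})-\frac2m(p_j-a)\ge\Bigl(1-\frac1m\Bigr)a-b_j .
\]
The inequality $y^2\ge2y_0y-y_0^2$, with $y_0=(1-1/m)a$, now gives
\[
Q_j\ge\Bigl(1-\frac3m\Bigr)a^2-2\Bigl(1-\frac1m\Bigr)ab_j\ge\Bigl(1-\frac3m\Bigr)a^2-\Bigl(t-\frac2m\Bigr)b_j ,
\]
because $2a\le m+2$. So the terms in $b_j$ make a non-negative contribution to $G_j$, and
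\[
G_j\ge\frac a{n+a}\Bigl[a\Bigl(n\Bigl(1-\frac3m\Bigr)-\kappa\Bigr)-\kappa n-\frac m4\Bigr].
\]
The bracket increases with $a$, since $n(1-3/m)>1>\kappa$. At $a=1$ it equals
\[
\frac{n(m-2)}{m^2}-\kappa-\frac m4\ge\frac{(m+1)(m-2)}{2m}-\kappa-\frac m4=\frac{(m-2)^3}{4m^2}>0 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:all}
Let $t\ge3$ and let $d^*$ be a CWBD in $\DD$.
\begin{itemize}
\item[(a)] If $d^*$ is uniform on subjects and $n\ge t(t-1)/2$, then $d^*$ is universally optimal over $\DD$ under model~(\ref{block}).
\item[(b)] If $d^*$ is uniform, then it is universally optimal over $\DD$ under model~(\ref{full}).
\end{itemize}
Both statements hold for direct and for carry-over effects.
\end{thm}

\begin{proof}
If $d^*$ is a CBD then $L=0\le\Delta_d$ for every $d$; this is the case proved by \citet{Kunert}. Otherwise, Lemma~\ref{lm:exist} shows that $m=2k$ and $n\ge tm/2$ in both parts.

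If $t\ge5$, then Lemma~\ref{lm:binary} and Proposition~\ref{pr:all} give $\Delta_d\ge L$ for all $d\in\DD$. If $t=3$, then $L=3/(2n)\le\frac12$. In that case Lemma~\ref{lm:binary} applies if $p_\bullet=0$, and (\ref{Delta}) gives $\Delta_d\ge\frac12$ otherwise.

Thus $\mx C_{d^*}$ is completely symmetric and has maximal trace, which proves (a). Including period effects cannot increase any information matrix, and it leaves that of a uniform design unchanged. This proves (b).
\end{proof}

\section{Constructions}

In this section $m=2k$, where $k\ge3$ is odd, and $\lambda\ge2$. We construct designs which are better than a CWBD under model~(\ref{block}).

\subsection{Designs with larger trace}

Partition the treatments into two sets $V^+$ and $V^-$ of size $k$ and one further treatment $\infty$. We seek a design $d_0$ with the following properties.
\begin{itemize}
\item[(A)] One subject receives $\infty$ once, and each treatment of $V^+$ in two consecutive periods. Every other subject receives each treatment once.
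\item[(B)] For $i\ne j$, $s_{ij}=\lambda$ if $i$ and $j$ are both in $V^+\cup\{\infty\}$ or both in $V^-$, and $s_{ij}=\lambda-1$ otherwise.
\end{itemize}

We use Walecki's decomposition of the complete graph on $\mathbb Z_{2l}\cup\{*\}$ into the Hamiltonian cycles
\[
D_i=(*,\,i,\,i+1,\,i-1,\,i+2,\,i-2,\,\dots,\,i-l+1,\,i+l),\qquad 0\le i\le l-1 ;
\]
see \citet{Alspach}. Taking $l=k$ and using each cycle in both directions gives a CBD for $t$ treatments on $m$ subjects, which is uniform on subjects. Adjoining this CBD preserves (A) and (B) while increasing $\lambda$ by one. So it is enough to find $d_0$ when $\lambda=2$, that is, when $n=3k$.

\begin{eg}\label{eg:seven}
For $k=3$, take $\infty=0$, $V^+=\{1,2,3\}$ and $V^-=\{4,5,6\}$. The design in Figure~\ref{fig:seven} satisfies (A) and (B). Its last eight columns form two orbits of the permutation $(0\,1\,2\,3)(5\,6)$.
\end{eg}

\begin{figure}[htbp]
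\[
\begin{array}{c@{\qquad}cccc@{\qquad}cccc}
0&0&1&2&3&0&1&2&3\\
1&1&2&3&0&2&3&0&1\\
1&3&0&1&2&1&2&3&0\\
2&2&3&0&1&5&6&5&6\\
2&5&6&5&6&6&5&6&5\\
3&4&4&4&4&3&0&1&2\\
3&6&5&6&5&4&4&4&4
\end{array}
\]
\caption{The design $d_0$ for $7$ treatments on $9$ subjects (columns) in $7$ periods (rows)}
\label{fig:seven}
\end{figure}

Now let $k=2l+1\ge5$. Put $V=\mathbb Z_{2l}\cup\{*\}$ and $V^\pm=\{x^\pm:x\in V\}$. Above an edge $xy$ of $D_i$ lie the \emph{straight} pair of edges $\{x^+y^+,x^-y^-\}$ and the \emph{crossed} pair $\{x^+y^-,x^-y^+\}$. Let $\Gamma_i$ be the multigraph on $V^+\cup V^-$ which has two straight pairs and one crossed pair above each edge of $D_i$.

Let $\Pi$ be the directed path $(0,1,\dots,2l-1,*)$. For each arc $x\to y$ of $\Pi$, \emph{mark} the three arcs
\[
x^+\to y^+,\qquad x^+\to y^-,\qquad y^-\to x^+ .
\]
If $i\le l-2$, then $D_i$ carries the arcs $i\to i+1$ and $i+l\to i+l+1$ of $\Pi$, and these point in opposite directions round $D_i$. The cycle $D_{l-1}$ carries the two remaining arcs, $l-1\to l$ and $2l-1\to*$. So six marked arcs lie above each $D_i$.

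\begin{lm}\label{lm:cycles}
Each $\Gamma_i$ splits into three Hamiltonian cycles whose six orientations can be matched with the six marked arcs above $D_i$, in such a way that each directed cycle contains its own arc.
\end{lm}

\begin{proof}
Let $f$ and $f'$ be the two arcs of $\Pi$ on $D_i$, in the order listed above. If we choose one pair above each edge of $D_i$, and an odd number of the chosen pairs are crossed, then we obtain a Hamiltonian cycle which winds twice round $D_i$. Let $H_2$ be the cycle which is crossed only above $f$. Its two orientations take the two crossed marked arcs above $f$.

If $i\le l-2$, let $H_3$ be crossed only above $f'$, and let $H_1$ be crossed above the other $k-2$ edges. The orientations of $H_3$ take the crossed marked arcs above $f'$. The two straight marked arcs lie in different orientations of $H_1$, because $f$ and $f'$ point in opposite directions.

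If $i=l-1$, write $D_i=(v_0,v_1,\dots,v_{k-1})$ with $v_0=*$. Then $f$ is $v_1\to v_2$ and $f'$ is $v_{k-1}\to v_0$. Put
\[
H_1=(v_0^-,\,v_1^+,\,v_2^+,\,v_3^-,\dots,v_{k-1}^-,\,v_0^+,\,v_{k-1}^+,\dots,v_3^+,\,v_2^-,\,v_1^-).
\]
This contains $v_1^+\to v_2^+$, and its reverse contains $v_{k-1}^+\to v_0^+$. The edges of $\Gamma_i$ left after removing $H_1$ and $H_2$ consist of one pair above each edge of the path $(v_1,\dots,v_{k-1})$, together with $v_0^+v_1^\pm$ and $v_0^-v_{k-1}^\pm$. They form a Hamiltonian cycle $H_3$ through the edge $v_{k-1}^+v_0^-$. Its two orientations take the crossed marked arcs above $f'$.
\end{proof}

\begin{cons}\label{cons}
In each of the $6l$ directed cycles of Lemma~\ref{lm:cycles}, insert $\infty$ in the middle of its own marked arc. Use the resulting sequences for $6l$ subjects. For three more subjects, use
\[
(\infty,0^+,0^+,1^+,1^+,\dots,*^+,*^+),\qquad(\infty,0^-,0^+,1^-,1^+,\dots,*^-,*^+),
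\]
and the reverse of the second of these sequences.
\end{cons}

This design has $6l+3=3k$ subjects and satisfies (A). The last three subjects restore each marked arc once, and they supply each of $x^+\to x^-$ and $x^-\to x^+$ once. Hence (B) holds on $V^+\cup V^-$. Each treatment is preceded and followed equally often, and its replication is $3k+1$ in $V^+$ and $3k-1$ in $V^-$. This forces the entries of $\mx S$ involving $\infty$ to satisfy (B) too. Thus $d_0$ exists for all odd $k\ge3$ and all $\lambda\ge2$.

\begin{thm}\label{thm:sharp}
Let $n\ge t$ be an odd multiple of $(t-1)/2$, and let $d^*\in\DD$ be a CWBD which is uniform on subjects. Under model~(\ref{block}), $d^*$ is universally optimal over $\DD$ if and only if $n\ge t(t-1)/2$. This holds for direct and for carry-over effects.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:all}(a). Suppose that $n<tm/2$. By Lemma~\ref{lm:exist}, $k$ is odd. Since $3k\le n\le k(2k-1)$, we have $k\ge3$, so $d_0$ exists.

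In $d_0$, the off-diagonal entries of $\mx N\mx N'$ are $n+3$ within $V^+$, $n+1$ between $V^+$ and $\infty$, and $n-1$ elsewhere. With (B), this determines $\mx K$ and $\mx E$, since their rows sum to zero. Both matrices are symmetric, and they have the following common eigenspaces.
\[
\begin{array}{lccc}
\mbox{contrasts}&\mbox{dimension}&\mbox{eigenvalue of }\mx K&\mbox{eigenvalue of }\mx E\\ \hline
\mbox{within }V^+&k-1&n+1&(k+1)/m\\
\mbox{within }V^-&k-1&n-1&-(k+1)/m\\
V^+\cup\{\infty\}\mbox{ against }V^-&1&n-1&t(k-1)/m\\
V^+\mbox{ against }\infty&1&n+1/t&-(k-1)/m
\end{array}
\]
Hence $\|\mx E\|^2=tm/4-k-1/(2k)$, and
\[
n\tr(\mx E\mx K^-\mx E')\le\|\mx E\|^2+\frac{(k-1)(k+1)^2}{2k^2(n^2-1)}+\frac{t^2(k-1)^2}{4k^2(n-1)} .
\]
The middle term is less than $1/(2k)$, because $n\ge3k$. Since $p_\bullet=k$ and $b_\bullet=0$, equation~(\ref{Delta}) gives
\[
n(\Delta_{d_0}-L)<\varphi(n),\qquad\mbox{where}\quad\varphi(x)=\frac x{2k}-k+\frac{t^2(k-1)^2}{4k^2(x-1)} .
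\]
The function $\varphi$ is convex for $x>1$. Using $t(k-1)<2k^2$ and $k(2k-1)-1=t(k-1)$, we find that
\[
\varphi(3k)<\frac32-k+\frac t6=\frac{5-2k}3<0,\qquad \varphi\bigl(k(2k-1)\bigr)=-\frac12+\frac{t(k-1)}{4k^2}<0 .
\]
Therefore $\Delta_{d_0}<L$, that is, $\tr\mx C_{d_0}>\tr\mx C_{d^*}$.
\end{proof}

\begin{eg}
Let $t=7$. A CWBD which is uniform on subjects is universally optimal over $\LL$ for each of $n=9,15,21,27,\dots$. It is universally optimal over $\DD$ for all of these except $n=9$ and $n=15$. For $n=9$ its information matrix has trace $51\frac13$. For the design in Figure~\ref{fig:seven}, the non-trivial eigenvalues of the information matrix are $9.9$ (twice), $7.5$ (twice), $7.875$ and $8.765625$, with sum $51.440625$.
\end{eg}

\subsection{Designs which are better on the A- and D-criteria}

The failure of optimality is not confined to the trace. Recall that a design is A-optimal if it maximizes the harmonic mean of the non-trivial eigenvalues of $\mx C_d$, and D-optimal if it maximizes their geometric mean.

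\begin{thm}\label{thm:AD}
For each $\epsilon>0$ there is a constant $M$ with the following property. If $n$ is an odd multiple of $(t-1)/2$ and $Mt^{3/2}\le n\le(\frac12-\epsilon)t^2$, then no CWBD which is uniform on subjects is A-optimal or D-optimal over $\DD$ under model~(\ref{block}).
\end{thm}

\begin{proof}
Let $d^*$ be such a CWBD, so that $k$ is odd. If $M$ is large then $t$ is large and $\lambda\ge3$. Thus $d_0$ contains a copy of the CBD. Label that copy so that one of its subjects receives $\infty$, then all of $V^+$, then all of $V^-$. Change this subject's sequence by deleting $V^+$ and giving each treatment of $V^-$ twice in succession. Call the new design $d_1$.

Let $\mx z$ have entries $\pm1$ on $V^\pm$ and $0$ at $\infty$. The design $d_1$ is equireplicated, with $\mx N\mx N'=n\mx J+2\mx z\mx z'$, $p_\bullet=m$ and $b_\bullet=0$. So $\mx K=n(\mx I-\mx J/t)-2\mx z\mx z'/t$ has non-trivial eigenvalues at least $n-2$.

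For $i\ne j$ we have $E_{ij}=e_{ij}-2z_iz_j/m$, where $e_{ij}=s_{ij}-n/m$. One of the $e_{ij}$ equals $-\frac32$ and the others equal $\pm\frac12$. All but $O(t)$ of them equal $z_iz_j/2$. Also $E_{ii}=(1-2/m)z_i^2$. Hence $\|\mx E\|^2=tm/4-m+O(1)$, where all implied constants are absolute. By (\ref{Delta}),
\[
n(\tr\mx C_{d_1}-\tr\mx C_{d^*})\ge m-\frac{2n}m-O\Bigl(\frac{t^2}n\Bigr)\ge\epsilon t
\]
when $M$ is large enough.

Let $\mu_1,\dots,\mu_m$ be the non-trivial eigenvalues of $\mx C_{d_1}$, with arithmetic mean $\bar\mu$ and harmonic mean $H$. By (\ref{Cformula}),
\[
\bigl\|\mx C_{d_1}-n(1-m^{-2})(\mx I-\mx J/t)\bigr\|\le2+\frac{2\|\mx E\|}m+\frac{\|\mx E\|^2}{n-2}=O\Bigl(\frac{t^2}n\Bigr).
\]
So all $\mu_i\ge n/2$, and $\sum_i(\mu_i-\bar\mu)^2=O(t/M^2)$. Therefore
\[
m(\bar\mu-H)\le m\bar\mu^2\Bigl(\frac1H-\frac1{\bar\mu}\Bigr)=\sum_i\frac{(\mu_i-\bar\mu)^2}{\mu_i}=O\Bigl(\frac t{M^2n}\Bigr).
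\]
For large $M$, it follows that $H$ exceeds $\tr\mx C_{d^*}/m$, which is the common value of the non-trivial eigenvalues of $\mx C_{d^*}$. The geometric mean of the $\mu_i$ is at least $H$, so it exceeds this value too.
\end{proof}

These improvements are small. By Proposition~\ref{pr:identity}, no design exceeds the trace of a CWBD which is uniform on subjects by more than $L\le t(t-1)/(4n)$.

One family is not decided here. It consists of the CWBDs with $n\ge t$ for which $n$ is not a multiple of $(t-1)/2$. By Lemma~\ref{lm:exist}, these have $n<t(t-1)/2$ and are never uniform. Theorem~\ref{thm:lambda} applies to those which are uniform on subjects, but we do not know which of them remain universally optimal when self-neighbours are allowed.

\end{document}
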